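\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\sca}[1]{\langle #1 \rangle}
\newcommand{\nor}[1]{\Vert #1 \Vert}

\begin{document}

\title[Strong covariance and controlled maps]{Strong covariance and controlled maps:\\ a short proof and a counterexample}
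\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis, Katsoulis, Laca and Li consider compactly aligned product systems over right LCM-semigroups that are controlled by an exact group.
Their main theorem identifies the quotient of the Fock C*-algebra by the strong covariance relations with the reduced covariance algebra and, if the controlling group is abelian, with the C*-envelope of the tensor algebra.
We give a short proof that takes place on the Fock module.

The identification of the reduced covariance algebra with the C*-envelope needs no controlled map.
For the other identification we assume that the controlled map sends non-units to non-units.
This is automatic when the controlling semigroup has no non-trivial units, but it is missing from the original statement.
We show by an example that the statement is false without it.
\end{abstract}

\maketitle

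%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Framework}

Let $P$ be a unital subsemigroup of a discrete group $G$, and write $P^*$ for its group of units.
The pair $(G,P)$ is a \emph{weak right LCM-inclusion} if every $pP \cap qP$ is empty or of the form $wP$.
A compactly aligned product system $X$ over $P$ with coefficients in $A$ has a Fock C*-algebra $\T_\la(X)$ and a tensor algebra $\T_\la(X)^+$.
Sehnem's strong covariance relations \cite{Seh19} determine a quotient $q_{\rm sc}(\T_\la(X))$ and a reduced covariance algebra $A \times_{X,\la} P$.
By the work of Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL22} there are canonical $*$-epimorphisms
\begin{equation}\label{eq:maps}
q_{\rm sc}(\T_\la(X)) \longrightarrow A \times_{X,\la} P \simeq \cenv(\T_\la(X)^+, G, \overline{\delta}_G) \longrightarrow \cenv(\T_\la(X)^+).
\end{equation}
The third algebra is the smallest C*-cover of $\T_\la(X)^+$ to which the gauge coaction $\overline{\delta}_G$ extends.

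Controlled maps go back to Laca and Raeburn \cite{LR96}.
In \cite[Definition 5.1]{KKLL23}, a \emph{controlled map} $\vt \colon (G,P) \to (\G,\P)$ between weak right LCM-inclusions is a group homomorphism with $\vt(P) \subseteq \P$ such that, whenever $p, q, w \in P$ satisfy $pP \cap qP = wP$,
\begin{enumerate}
\item[(A1)] $\vt(p)\P \cap \vt(q)\P = \vt(w)\P$;
\item[(A2)] $\vt(p) = \vt(q)$ implies $p = q$.
\end{enumerate}
The main theorem of Kakariadis, Katsoulis, Laca and Li \cite[Theorem A]{KKLL23} makes two assertions in the presence of such a map:
the left arrow in \eqref{eq:maps} is faithful if $\G$ is exact, and the right arrow is faithful if $\G$ is abelian.

Their proof combines a controlled elimination procedure, Sehnem's uniqueness theorem for the fixed point algebra, and a comparison of the C*-envelopes of two cosystems.
Sehnem \cite{Seh22} later proved that the right arrow is faithful for every product system.
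Brix, Bruce and Dor-On \cite{BBD23} obtained another proof of her result through Katayama duality.
For the left arrow we know of no proof other than the original one.

\subsection{Main results}

Condition (A1) is vacuous when $\P = \G$, and the definition above allows this.
We will therefore need one more condition:
\begin{enumerate}
\item[(U)] if $p \in P$ and $\vt(p) \in \P^*$, then $p \in P^*$.
\end{enumerate}
By (A2), it holds whenever $\vt(P^*) = \P^*$.
This covers every target with $\P^* = \{e\}$, the saturated maps of \cite{KKLL23}, and the controlled maps of Kwa\'sniewski and Larsen \cite[Definition 2.4]{KL19a}, who include $\vt(P^*) = \P^*$ among their axioms.

\begin{thmA}[Theorems \ref{T:env} and \ref{T:left}]
Let $(G,P)$ be a weak right LCM-inclusion and let $X$ be a compactly aligned product system over $P$.
\begin{enumerate}
\item The last three algebras in \eqref{eq:maps} are canonically $*$-isomorphic.
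\item If there is a controlled map $\vt \colon (G,P) \to (\G,\P)$ satisfying {\rm (U)} with $\G$ exact, then the left arrow in \eqref{eq:maps} is faithful.
\end{enumerate}
\end{thmA}

Item (1) contains the second assertion of \cite[Theorem A]{KKLL23}.
Item (2) is the first assertion with the added hypothesis (U).
The addition cannot be avoided, because the assertion is false as stated.

\begin{thmB}[Theorem \ref{T:example}]
There are a controlled map $\vt \colon (G,P) \to (\bZ^2,\bZ^2)$ and a compactly aligned product system over $P$ for which the left arrow in \eqref{eq:maps} is not faithful.
\end{thmB}

The original argument uses (U) tacitly.
It exhausts the $\vt$-fixed point algebra by cores indexed by $\vee$-closed subsets of $\P$, and distinct elements of such a set generate distinct right ideals.
If (U) fails at $p$, then no such set contains both $e$ and $\vt(p)$.

The main simplification in Theorem A is Proposition \ref{P:core}, which replaces controlled elimination.
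Instead of showing that off-diagonal coefficients vanish, we observe that $k^* x k$ and $k^* E(x) k$ agree modulo deeper cores, where $k$ is a monomial and $E$ is the diagonal expectation.
An induction over finitely many cores, of the kind familiar from \cite{LR96, Fow02}, then finishes the proof.
Exactness enters through an argument of Exel \cite{Exe02}, see also \cite[Proposition A.5]{CLSV11}, which we reproduce.
The ideas behind item (1) are Sehnem's \cite{Seh22}; Wick ordering reduces them to the identity \eqref{eq:key}.
We use no result of \cite{KKLL23}, no uniqueness theorem, and no duality or structure theory for cosystems.

\subsection{Structure of the paper}

Section \ref{S:prelim} restates the problem as a comparison of two ideals of the Fock C*-algebra.
Sections \ref{S:env} and \ref{S:con} prove the two items of Theorem A, independently of each other.
Section \ref{S:ex} contains the counterexample and plays no part in the proof of Theorem A.

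%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operator algebras of product systems}\label{S:prelim}

We write $\otimes$ for the spatial tensor product and $[\,\cdot\,]$ for closed linear span.
A C*-algebra $C$ is \emph{exact} if the kernel of $A \otimes C \to (A/K) \otimes C$ equals $K \otimes C$ for every ideal $K$ of every C*-algebra $A$.
A group $\G$ is exact if $\ca_\la(\G)$ is.
Fix a weak right LCM-inclusion $(G,P)$ and a compactly aligned product system $X$ over $P$.
As in \cite{KKLL23}, the left actions $\varphi_p$ of $A = X_e$ are non-degenerate.

\subsection{The Fock representation}

For $\xi \in X_p$ let $t(\xi)$ be left multiplication by $\xi$ on $\F X = \bigoplus_{r \in P} X_r$.
Extend $t$ linearly to the finitely supported vectors $\zeta \in \F X$.
Applying $t(\zeta)$ to an approximate unit of $X_e$ gives $\nor{\zeta} \leq \nor{t(\zeta)}$, and equality holds if $\zeta$ lies in one fibre.
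We identify $A$ with $t(A)$, and abbreviate $\T = \T_\la(X)$ and $\T^+ = \T_\la(X)^+$.
These are the C*-algebra and the closed algebra generated by the operators $t(\xi)$.

A \emph{monomial of type $(p,q)$} is an operator $t(\xi)t(\eta)^*$ with $\xi \in X_p$ and $\eta \in X_q$.
Compact alignment gives the usual Wick ordering \cite{Fow02, DKKLL22}:
\begin{enumerate}
\item[(W)] the product of monomials of types $(p,q)$ and $(r,s)$ is zero if $qP \cap rP = \emptyset$, and is in the closed span of the monomials of type $(pq^{-1}w, sr^{-1}w)$ if $qP \cap rP = wP$.
\end{enumerate}
Hence the monomials span a dense subspace of $\T$.
Compression to the diagonal of $\bigoplus_r X_r$ is a conditional expectation $E$ on $\T$.
It fixes the monomials of type $(p,p)$ and kills the others.
We write $B$ for its range.

\subsection{Strong covariance}

For a finite $F \subseteq G$ and $r \in P$ put
\[
I_{r,F} = \bigcap \{ \ker \varphi_s \mid s \in P, \text{ and } rs \in gP,\ r \notin gP \text{ for some } g \in F \},
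\qquad
X_F = \bigoplus_{r \in P} X_r I_{r,F},
\]
where the empty intersection is $A$.
A vector $\eta \in X_r$ is in $X_F$ exactly when $\sca{\eta,\eta} \in I_{r,F}$, that is, when
\begin{equation}\label{eq:XF}
\eta X_s = 0 \quad \text{whenever $rs \in gP$ and $r \notin gP$ for some $g \in F$}.
\end{equation}
Each summand of $X_F$ is invariant under $B$, and the seminorms $\nor{b}_F = \nor{b|_{X_F}}$ decrease as $F$ grows.
Set
\[
I_e = \{ b \in B \mid \inf\nolimits_F \nor{b}_F = 0\},
\qquad
I = [\T I_e \T],
\qquad
J = \{ x \in \T \mid E(x^*x) \in I_e \}.
\]
We recall how the first two algebras in \eqref{eq:maps} are constructed \cite[Section 3]{Seh19}, \cite[Section 5]{DKKLL22}.
The first one is $\T/I$, and $I \cap B = I_e$.
The second one is the reduced C*-algebra of the Fell bundle of $\T/I$.
Thus the canonical map $\T \to A \times_{X,\la} P$ has kernel $I_e$ on $B$, and it intertwines $E$ with a faithful conditional expectation.
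So its kernel is $J$, and \emph{the left arrow in \eqref{eq:maps} is the quotient map $\T/I \to \T/J$}.

If $b \in I_e$ and $m, m'$ are monomials, then $y = mbm'$ satisfies $yy^* \in I \cap B = I_e$.
Such elements span a dense subspace of $I$, and therefore
\begin{equation}\label{eq:au}
\text{an approximate unit of $I_e$ is an approximate unit of $I$.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The C*-envelope}\label{S:env}

We show that $J$ is the \v{S}ilov ideal of $\T^+$.
The first lemma is due to Sehnem, see \cite[Proposition 3.5]{Seh19} and \cite[Proposition 3.1]{Seh22}.
We include the proof to keep the argument complete.

\begin{lemma}\label{L:cover}
The quotient map $\pi \colon \T \to \T/J$ is completely isometric on $\T^+$.
\end{lemma}

\begin{proof}
Let $0 \neq a \in A$ and let $F \subseteq G$ be finite.
Among the $r \in P$ with $\varphi_r(a) \neq 0$, choose one for which $\{g \in F \mid r \in gP\}$ is maximal.
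Take $\xi \in X_r$ with $\eta = a\xi \neq 0$.
If $rs \in gP$ and $r \notin gP$ for some $g \in F$, then maximality gives $\varphi_{rs}(a) = 0$, so $\eta X_s = 0$.
Thus $\eta \in X_F$ by \eqref{eq:XF}, and $a^*\eta \neq 0$.
Hence $A$ acts faithfully, and so isometrically, on every $X_F$.
It follows that $\pi$ is faithful on $A$.

Let $x$ be a matrix over $\T^+$ whose entries are finite sums of creation operators, and let $\zeta$ be a column of finitely supported vectors.
Then $x\,t(\zeta) = t(x\zeta)$, so
\[
\pi\big(t(x\zeta)^* t(x\zeta)\big) \leq \nor{\pi(x)}^2 \, \pi\big(t(\zeta)^* t(\zeta)\big).
\]
Apply the conditional expectation of $\T/J$, and use that $E(t(\zeta)^*t(\zeta)) = \sca{\zeta,\zeta} \in A$ for every such column.
As $\pi$ is faithful on $A$, we get $\nor{x\zeta} \leq \nor{\pi(x)}\nor{\zeta}$.
Hence $\nor{x} \leq \nor{\pi(x)}$.
\end{proof}

\begin{lemma}\label{L:shilov}
If a $*$-homomorphism $\pi$ of $\T$ is isometric on $\T^+$, then $\ker \pi \subseteq J$.
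\end{lemma}

\begin{proof}
Let $x$ be a finite sum of monomials of types $(p_i,q_i)$ and put $F = \{q_i\}_i$.
We claim that
\begin{equation}\label{eq:key}
x \, t(\eta) = t(x\eta) \in \T^+ \quad \text{for all $r \in P$ and $\eta \in X_r I_{r,F}$}.
\end{equation}
It suffices to check that $t(\xi)^* t(\eta) = t(t(\xi)^*\eta)$ for $\xi \in X_q$ and $q \in F$.
If $r \in qP$ this is immediate from $X_r = [X_q X_{q^{-1}r}]$.
If $r \notin qP$ then $t(\xi)^*\eta = 0$.
The left side vanishes as well: $t(\xi)^*$ kills $X_{rs}$ unless $rs \in qP$, and in that case $t(\eta)$ kills $X_s$ by \eqref{eq:XF}.

By \eqref{eq:key} we have
\[
\nor{x\eta} \leq \nor{t(x\eta)} = \nor{\pi(x)\pi(t(\eta))} \leq \nor{\pi(x)} \nor{\eta}.
\]
Since $\sca{\eta, E(x^*x)\eta} = \sca{x\eta,x\eta}$ and $E(x^*x)$ is diagonal, we obtain $\nor{E(x^*x)}_F \leq \nor{\pi(x)}^2$.
By continuity, $\inf_F \nor{E(x^*x)}_F \leq \nor{\pi(x)}^2$ for all $x \in \T$.
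\end{proof}

\begin{theorem}\label{T:env}
There are canonical $*$-isomorphisms
\[
A \times_{X,\la} P \simeq \cenv(\T^+, G, \overline{\delta}_G) \simeq \cenv(\T^+).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:cover}, $\T/J$ is a C*-cover of $\T^+$.
It carries the gauge coaction, being the reduced C*-algebra of a Fell bundle.
The defining properties of the two envelopes give $*$-epimorphisms $\T/J \to \cenv(\T^+, G, \overline{\delta}_G) \to \cenv(\T^+)$ that fix $\T^+$.
Their composition is faithful by Lemma \ref{L:shilov}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Controlled maps}\label{S:con}

Fix a controlled map $\vt \colon (G,P) \to (\G,\P)$ that satisfies (U).
Let $B_\vt$ be the closed span of the monomials of type $(p,q)$ with $\vt(p) = \vt(q)$.

\begin{proposition}\label{P:core}
We have $J \cap B_\vt \subseteq I$.
\end{proposition}

\begin{proof}
For a principal right ideal $L$ of $\P$, let $\K_L$ be the closed span of the monomials of type $(p,q)$ with $\vt(p) = \vt(q)$ and $\vt(p)\P = L$.
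Put $\K_\emptyset = \{0\}$.
These spaces are selfadjoint, and (W) and (A1) give $\K_L \K_M \subseteq \K_{L \cap M}$.
So if $\L$ is a finite family of such sets $L$ that is closed under intersections, then $D = [\K_L \mid L \in \L]$ is a C*-algebra.
These algebras form a directed family with dense union in $B_\vt$.
It therefore suffices to fix one of them and show that $N = J \cap D$ is contained in $I$.

Since $N = [ND]$, it is enough to prove $N \K_L \subseteq I$ for $L \in \L$.
We use induction with respect to inclusion.
Thus we may assume that $N D' \subseteq I$, where $D' = [\K_M \mid M \in \L,\ M \subsetneq L]$.
Let $k$ be one of the monomials that span $\K_L$, say of type $(r,s)$.
We claim that
\begin{equation}\label{eq:cong}
k^* y k - k^* E(y) k \in D' \quad \text{for all } y \in D.
\end{equation}
We may take $y$ to be a spanning monomial of some $\K_M$, of type $(p,q)$ with $p \neq q$.
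By (A2), $r$ is not in both $pP$ and $qP$.
Passing to $y^*$ if necessary, assume that $r \notin qP$.
If $qP \cap rP = \emptyset$ then $yk = 0$.
If $qP \cap rP = wP$ then $r^{-1}w \notin P^*$, so (A1) and (U) give $M \cap L = \vt(w)\P \subsetneq \vt(r)\P = L$.
Hence $k^*yk \in \K_{M \cap L} \subseteq D'$, which proves \eqref{eq:cong}.

Now let $x \in N$ be positive.
Then $E(x) \in I_e$, so $z = k^*xk$ lies in $I + D'$ by \eqref{eq:cong}.
It also lies in $N$, and thus $z^2 \in N(I + D') \subseteq I$.
Therefore $z \in I$, and so $xk \in I$.
As $N$ is spanned by its positive elements, $N\K_L \subseteq I$.
\end{proof}

\begin{theorem}\label{T:left}
If $\G$ is exact, then $I = J$. That is, $q_{\rm sc}(\T_\la(X)) \to A \times_{X,\la} P$ is faithful.
\end{theorem}

\begin{proof}
Let $W$ be the unitary on $\F X \otimes \ell^2(\G)$ that acts as $1 \otimes \la_{\vt(r)}$ on $X_r \otimes \ell^2(\G)$.
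Then $\delta(x) = W(x \otimes 1)W^*$ defines an isometric $*$-homomorphism $\T \to \T \otimes \ca_\la(\G)$, with $\delta(t(\xi)) = t(\xi) \otimes \la_{\vt(p)}$ for $\xi \in X_p$.
Let $\tau$ be the canonical trace of $\ca_\la(\G)$.
Checking on monomials, we see that $E_\vt = (\id \otimes \tau)\delta$ maps $\T$ into $B_\vt$ and that $E E_\vt = E$.

Let $x \in J$ and let $\rho \colon \T \to \T/I$ be the quotient map.
The positive element $y = E_\vt(x^*x)$ has $E(y) = E(x^*x) \in I_e$.
So $y \in J \cap B_\vt$, and Proposition \ref{P:core} gives
\[
(\id \otimes \tau)(\rho \otimes \id)\delta(x^*x) = \rho(y) = 0.
\]
The map $\id \otimes \tau$ is faithful on spatial tensor products, so $(\rho \otimes \id)\delta(x) = 0$.
By exactness, $\delta(x) \in I \otimes \ca_\la(\G)$.
For an approximate unit $(u_i)$ of $I_e$, it follows from \eqref{eq:au} that $\delta(u_i x) = (u_i \otimes 1)\delta(x) \to \delta(x)$.
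Hence $x = \lim_i u_i x \in I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Controlling semigroups with units}\label{S:ex}

We now show that (U) cannot be dropped.
First we construct a semigroup $Q$ that satisfies (A2) over $\bZ$ although $\ca_\la(Q)$ is not exact.
Then we place this failure of exactness inside the strong covariance relations of a product system over $Q \times \bZ_+$.
Three external results are used.
\begin{itemize}
\item There is a finitely generated non-exact group $\Gamma$ \cite{Gro03, Osa20}.
\item Subalgebras and quotients of exact C*-algebras are exact; for quotients this is a theorem of Kirchberg, see \cite[Section 9.4]{BO08}.
\item The Cayley graph of a finitely generated group has a vertex colouring $c$ with finitely many colours such that no simple path $v_1, \dots, v_{2n}$ has $c(v_i) = c(v_{n+i})$ for all $i \leq n$. This is \cite[Proposition 2.5]{ABT19}, which adapts \cite{AGHR02}.
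\end{itemize}

\subsection{A semigroup of patterns}

Fix such a group $\Gamma$ and a finite symmetric generating set $\Sigma \not\ni e$.
Fix such a colouring $c$ of the graph with edges $\{a,as\}$, for $a \in \Gamma$ and $s \in \Sigma$.
A \emph{pattern} is a finite non-empty connected subset of $\Gamma$.
We say that $\ga \in \Gamma$ \emph{copies} a pattern $C$ if $c(\ga a) = c(a)$ for all $a \in C$, and then we call $\ga C$ a \emph{copy} of $C$.
The next lemma is a variant of the argument for \cite[Theorem 2.6]{ABT19}.

\begin{lemma}\label{L:overlap}
If $\ga$ copies $C$ and $C \cap \ga C \neq \emptyset$, then $\ga = e$.
\end{lemma}

\begin{proof}
Suppose that $\ga \neq e$.
Among all paths $a_0, \dots, a_n$ in $C$ with $a_n = \ga a_0$, choose a shortest one.
An equality $a_i = \ga a_j$ with $i,j < n$ would give a shorter one.
So $a_0, \dots, a_{n-1}, \ga a_0, \dots, \ga a_{n-1}$ is a simple path whose two halves have the same colours, a contradiction.
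\end{proof}

Choose a representative in each class of copies.
By Lemma \ref{L:overlap} there is a unique $\ga_C$ that copies the representative onto $C$.
Introduce one letter for each class, and write $z_C$ for the letter of the class of $C$.
Let $H$ be the free product of $\Gamma$ with the free group on these letters.
For patterns $C \subsetneq D$ define the \emph{arrow}
\[
[C,D] = z_C^{-1} \ga_C^{-1} \ga_D z_D \in H,
\]
and let $Q$ be the unital subsemigroup generated by the arrows.
This is the universal monoid of a category of patterns; see \cite{Weh18} for the general construction and its divisibility theory.
We check what we need directly.

Comparing reduced words shows that
\begin{equation}\label{eq:arrows}
[C,D] = [C',D'] \iff \text{some $\ga$ copies $D$ onto $D'$ and has $\ga C = C'$}.
\end{equation}
If $\ga$ copies $D$ onto $C'$, then $[C,D][C',D'] = [\ga C, D']$ is again an arrow.
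So every $w \in Q$ can be written as
\[
w = m_1 \cdots m_k, \quad \text{where } m_j = [C_j,D_j] \text{ and } z_{D_j} \neq z_{C_{j+1}}.
\]
No letters cancel in this product.
The factors $m_j$ are recovered by cutting the reduced word of $w$ before each inverse letter $z^{-1}$, so this \emph{normal form} is unique.
The normal form of $pq$ arises by concatenating those of $p$ and $q$ and possibly merging the two arrows that meet.
Together with \eqref{eq:arrows}, this shows that the left divisors of $w$ in $Q$ are $e$ and the elements
\begin{equation}\label{eq:div}
m_1 \cdots m_{j-1} [C_j, C], \quad \text{for $1 \leq j \leq k$ and patterns } C_j \subsetneq C \subseteq D_j.
\end{equation}

\begin{proposition}\label{P:Q}
The pair $(H,Q)$ has the following properties.
\begin{enumerate}
\item It is a weak right LCM-inclusion.
\item There is a homomorphism $\theta \colon H \to \bZ$ that satisfies {\rm (A2)}.
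\item For every finite $F \subseteq H$ there is an $m \in Q$ such that, for $h \in F$, the relation $hmQ \cap Q \neq \emptyset$ implies $h \in Q$.
\item The C*-algebra $\ca_\la(Q)$ generated by the left translations $V_p$ on $\ell^2(Q)$ is not exact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $p$ and $q$ have a common multiple $w$, and assume that neither divides the other.
By \eqref{eq:div} they have normal forms
\begin{equation}\label{eq:pq}
p = v[C_0,C], \qquad q = v[C_0,C'],
\end{equation}
and $v[C_0, C \cup C']$ is a common multiple that divides $w$.
This element does not depend on $w$.
Indeed, by \eqref{eq:arrows} any other such presentation arises by copying $(C_0,C)$ with some $\ga$ and $(C_0,C')$ with some $\ga'$, where $\ga C_0 = \ga' C_0$.
Lemma \ref{L:overlap} gives $\ga = \ga'$, so $\ga$ copies $C \cup C'$.

(2) There are finitely many classes of patterns of each size.
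So we can define $\theta$ to vanish on $\Gamma$ and take distinct values on distinct letters, with $\theta(z_C) < \theta(z_D)$ when $|C| < |D|$.
Then $\theta > 0$ on $Q \setminus \{e\}$, which settles (A2) when one of $p, q$ divides the other.
Otherwise we are in the situation of \eqref{eq:pq}.
There $\theta(p) = \theta(q)$ would make $C$ and $C'$ overlapping copies, and Lemma \ref{L:overlap} would give $p = q$.

(3) Take $m = [C,D]$, where $z_C$ occurs in no element of $F$.
Suppose that $hmu \in Q$ with $h \in F$ and $u \in Q$.
The reduced word of $hmu$ is that of $h$ followed by that of $mu$, and the latter begins with $z_C^{-1}$.
Cutting at this point shows that $h$ is a product of arrows.

(4) For $s \in \Sigma$ let $U_s = \sum V_p V_q^*$, where the sum is over the set of pairs
\[
(p,q) = \big( [\{a\},\{a,as\}], \, [\{as\},\{a,as\}] \big), \qquad a \in \Gamma.
\]
This set is finite because the pair depends only on $c(a)$ and $c(as)$.
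Note that $U_s^* = U_{s^{-1}}$.

Fix a pattern $D$ with $|D| \geq 2$.
By \eqref{eq:arrows} and Lemma \ref{L:overlap}, the arrows $[\{b\},D]$ for $b \in D$ are distinct.
Identify the span of the corresponding basis vectors $\chi_b$ with $\ell^2(D)$.
By \eqref{eq:arrows} and \eqref{eq:div}, a pair $(p,q)$ as above has $[\{b\},D] \in qQ$ exactly when $bs^{-1} \in D$ and it is the pair given by $a = bs^{-1}$.
In that case $pq^{-1}[\{b\},D] = [\{bs^{-1}\},D]$.
Thus $U_s \chi_b = \chi_{bs^{-1}}$ if $bs^{-1} \in D$, and $U_s \chi_b = 0$ otherwise.

So $\ell^2(D)$ reduces each $U_s$, and there $U_s$ is the compression of the right translation $R_s$ of $\ell^2(\Gamma)$.
As $D$ runs through the balls of $\Gamma$, these compressions converge strongly to $R_s$.
Hence $\nor{f(R)} \leq \nor{f(U)}$ for every noncommutative polynomial $f$.
Therefore $\ca_\la(\Gamma)$ is a quotient of a C*-subalgebra of $\ca_\la(Q)$, and the latter is not exact.
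\end{proof}

\subsection{The product system}

\begin{theorem}\label{T:example}
Let $(G,P) = (H \times \bZ, Q \times \bZ_+)$.
Then $\vt = \theta \times \id \colon (G,P) \to (\bZ^2,\bZ^2)$ is a controlled map, and there is a compactly aligned product system over $P$ with $I \neq J$.
\end{theorem}

\begin{proof}
Condition (A1) is vacuous and (A2) is inherited from $\theta$.
By Proposition \ref{P:Q}(4) there are a C*-algebra $A_0$, which we may take to be unital, an ideal $K$ of $A_0$, and an element
\[
x \in \ker\big( \ca_\la(Q) \otimes A_0 \to \ca_\la(Q) \otimes (A_0/K) \big)
\quad \text{with} \quad
x \notin \ca_\la(Q) \otimes K.
\]
Put
\[
A = \{ (a,f) \in A_0 \oplus C([0,1], A_0/K) \mid f(0) = a + K \}.
\]
Embed $A_0$ in $A$ by using constant functions, and let $\alpha(a,f) = a \in A_0 \subseteq A$.
Then $\alpha$ is an idempotent unital endomorphism of $A$, and the annihilator of $\ker \alpha$ is $K$.

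Let $X_{(p,n)}$ be the Hilbert module $A$ with left action $\alpha^n$.
The product of $\xi \in X_{(p,n)}$ and $\eta \in X_{(q,k)}$ is $\alpha^k(\xi)\eta$.
This product system is compactly aligned, as all adjointable operators on its fibres are compact.
Its Fock module is $\ell^2(Q) \otimes \ell^2(\bZ_+) \otimes A$.
If $S$ is the unilateral shift and $\omega = 1 - SS^*$, then
\[
t(\xi) = V_p \otimes \big( S^n \omega \otimes \xi + S^n (1 - \omega) \otimes \alpha(\xi) \big) \quad \text{for } \xi \in X_{(p,n)}.
\]
We also write $\omega$ for the projection $1 \otimes \omega \otimes 1 \in B$, which commutes with $B$.
The formula gives $\omega \T \omega = \ca_\la(Q) \otimes A$, acting on $\bigoplus_{p \in Q} X_{(p,0)}$.
We regard $x$ as an element of this corner.

First we show that $x \in J$.
For $F = \{(e,1)\}$ we have $I_{(p,0),F} \subseteq \ker \alpha$ for every $p \in Q$.
The matrix entries of $x$ with respect to the basis of $\ell^2(Q)$ lie in $K$.
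So $x$ vanishes on $X_F$, and hence $\nor{E(x^*x)}_F = 0$.

Next we show that $\omega I_e \subseteq \ca_\la(Q) \otimes K$.
Any $b \in B$ acts on $X_{(p,0)}$ as left multiplication by some $b_p \in A$.
Fix $b \in I_e$, $p \in Q$ and $\varepsilon > 0$.
Choose a finite $F \subseteq G$ with $\nor{b}_F < \varepsilon$, so large that some sum $b'$ of monomials of types $(g,g)$, with $g \in F \cap P$, has $\nor{b - b'} < \varepsilon$.
Proposition \ref{P:Q}(3), applied to $\{h^{-1}p \mid (h,n) \in F\}$, gives an $m \in Q$ such that
\[
pmQ \cap hQ \neq \emptyset \Longrightarrow p \in hQ, \quad \text{for all } (h,n) \in F.
\]
In particular $b'_{pm} = b'_p$.
Put $r = (pm,0)$, and suppose that $rs \in gP$ and $r \notin gP$ for some $g = (h,n) \in F$.
Then $pm \in hQ$, which forces $n \geq 1$ and thus $\varphi_s = \alpha$.
Consequently $\ker \alpha \subseteq I_{r,F}$.
For a contraction $a \in \ker \alpha$ we get
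\[
\nor{b_p a} \leq \varepsilon + \nor{b'_{pm} a} \leq \varepsilon + \nor{b'}_F \leq 3\varepsilon.
\]
So $b_p$ annihilates $\ker \alpha$, that is, $b_p \in K$.
Now $\omega b \in C(\Omega) \otimes A = C(\Omega, A)$, where $C(\Omega) \subseteq \ell^\infty(Q)$ is generated by the projections $V_q V_q^*$.
The evaluations at points of $Q$ are dense in $\Omega$.
Hence $\omega b \in C(\Omega, K) \subseteq \ca_\la(Q) \otimes K$.

Finally, suppose that $x \in I$, and let $(u_i)$ be an approximate unit of $I_e$.
By \eqref{eq:au} we would have $x = \lim_i (\omega u_i) x \in \ca_\la(Q) \otimes K$, contrary to the choice of $x$.
\end{proof}

\begin{remark}
The map $\theta \colon (H,Q) \to (\bZ,\bZ)$ is also controlled, and $\ca_\la(Q)$ is the Fock C*-algebra of the trivial product system over $Q$.
So Proposition \ref{P:Q}(4) shows that the exactness criterion in \cite[Theorem B]{KKLL23} needs a restriction on units as well.
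\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
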